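\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Optimal stability of the vortex in line-energy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of the vortex in a disk for the Aviles-Giga energy and related micromagnetic energies. In the sharp-interface limit, we show that the perimeter of the domain minus $2\pi$ times the maximum of the stream function is bounded linearly by the dissipation. This holds in Lipschitz domains, and with an absolute constant in convex ones. It strengthens a theorem of Lamy and Marconi, and gives the optimal exponents for the area, the Hausdorff distance and the $L^2$ distance to a vortex. For convex or $C^{1,1}$ domains we prove these bounds at fixed $\e$ as well. In an arbitrary bounded open set we prove linear stability with respect to unions of vortices in disjoint disks.
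\end{abstract}

\section{Introduction}

\subsection{Models}

Several models of blisters, smectics and ferromagnetic films involve energies that concentrate on lines as a length $\e$ tends to zero. Following \cite{LM}, we treat them together through
\begin{align*}
F_\e(m;\Omega)=\frac\e2\int_\Omega|\nabla m|^2+\frac1{2\e}\int_{\R^2}|H|^2+\frac1{2\e}\int_\Omega\big((1-|m|^2)^2+m_3^4\big).
\end{align*}
Here $m=(m',m_3)\in H^1(\Omega;\R^3)$, and $H\in L^2(\R^2;\R^2)$ is the curl-free field with $\dv(H+\mathbf 1_\Omega m')=0$. When $m_3=0$ and $H=0$ this is the Aviles-Giga energy \cite{AG}. It also bounds from below the energies of \cite{RS,ARS}.

Let $\Omega\subset\R^2=\mathbb C$ be bounded and open. By a \emph{state} in $\Omega$ we mean a field $m=i\nabla u$, where
\begin{align}
&u\in\mathrm{Lip}(\R^2),\qquad u=0\text{ outside }\Omega,\qquad |\nabla u|=1\text{ a.e. in }\Omega,\nonumber\\
&e^{is}\cdot\nabla_x\mathbf 1_{m(x)\cdot e^{is}>0}=\partial_s\sigma\qquad\text{in }\Omega\times\R/2\pi\mathbb Z,\label{kin}
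\end{align}
for a finite measure $\sigma$. The \emph{dissipation} $\nu$ is the projection of $|\sigma|$ onto $\Omega$. Our lower bounds hold for every choice of $\sigma$, in particular for the minimal one. In a simply connected Lipschitz domain, sequences $m_\e$ of bounded energy are precompact in $L^2$ as $\e\to0$, and their limits are states with
\begin{align}\label{liminf}
\nu(\Omega)\le C\liminf_{\e\to0}F_\e(m_\e;\Omega);
\end{align}
see \cite{DKMO,JP,GL} and \cite[Appendix~A]{LM}.

Write $e_a(x)=(x-a)/|x-a|$. Jabin, Otto and Perthame \cite{JOP} proved that in a smooth simply connected domain, $\nu=0$ forces $\Omega$ to be a disk and $m$ to be a vortex $\pm ie_a$. Two quantitative forms of this theorem precede ours. Lorent \cite{Lor} considered the Aviles-Giga energy at fixed $\e$, in convex domains of diameter $2$, with $m$ equal to a unit tangent on $\partial\Omega$. He bounded $|\Omega\triangle B_1(a)|+\|m\mp ie_a\|_{L^2}^2$ by the energy to the power $1/512$. Lamy and Marconi \cite{LM} considered states in simply connected $C^{1,1}$ domains of perimeter $2\pi$ with curvature bounded by $K$. With $n$ the outer normal and $C=C(K)$, they proved
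\begin{align}\label{old}
\int_{\partial\Omega}|n-e_a|^2\le C\nu(\Omega),\quad
\dist(\partial\Omega,\partial B_1(a))\le C\nu(\Omega)^{\frac12},\quad
\int_\Omega|m\mp ie_a|^4\le C\nu(\Omega)^{\frac23}.
\end{align}
The first estimate is their main theorem and has the optimal exponent. They left open the optimal form of the other two, and their estimates concern only the limit $\e\to0$. Non-quantitative rigidity under $L^p$ assumptions on the entropy productions is studied in \cite{LLP}.

\subsection{Main results}

For $M\ge1$, let $\mathcal C_M$ be the class of bounded open sets $\Omega$ with the following properties.
\begin{itemize}
\item[(a)] If $z\in\partial\Omega$ and $0<r\le\diam\Omega$, then $B_r(z)\setminus\Omega$ contains a disk of radius $r/M$.
\item[(b)] If $B_r(x)\subset\Omega$ and $\Omega\not\subset B_{3r/2}(x)$, then $\Omega$ contains a disk of radius $r/M$ centered on $\partial B_r(x)$.
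\end{itemize}
Every bounded convex domain belongs to $\mathcal C_3$. Every bounded connected Lipschitz domain belongs to some $\mathcal C_M$: (b) holds because any two points $x,y$ are joined by a curve along which $\dist(z,\partial\Omega)\ge c\min(|z-x|,|z-y|)$. For bi-Lipschitz images of a disk, $M$ depends only on the bi-Lipschitz constant.

\begin{thm}\label{t:main}
Every state $m=i\nabla u$ in $\Omega$ satisfies
\begin{align}\label{main}
\Per(\Omega)-2\pi\|u\|_\infty\le C\,\nu(\Omega)
\end{align}
in each of the following cases.
\begin{itemize}
\item[(i)] $\Omega\in\mathcal C_M$, with $C=C(M)$. In particular $C$ is absolute for convex domains.
\item[(ii)] $\Omega$ is a simply connected $C^{1,1}$ domain of perimeter $2\pi$ with curvature bounded by $K$ in absolute value, with $C=C(K)$.
\end{itemize}
\end{thm}

The left-hand side of \eqref{main} controls both the shape of $\Omega$ and the field $m$. Set
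\begin{align*}
\mathcal A(\Omega,a)=\int_{\partial\Omega}|n-e_a|^2\,d\mathcal H^1+|\Omega\triangle B_1(a)|+\dist(\partial\Omega,\partial B_1(a))^{3/2},
\end{align*}
where the distance is the Hausdorff distance.

\begin{cor}\label{c:main}
In Theorem~\ref{t:main}, suppose that $\Omega$ is a simply connected Lipschitz domain of perimeter $2\pi$. Then, for some $a\in\Omega$ and $\alpha\in\{\pm1\}$,
\begin{align*}
\mathcal A(\Omega,a)+\int_\Omega\frac{|m-\alpha ie_a|^2}{|x-a|}\,dx\le C\,\nu(\Omega),
\end{align*}
where $C$ depends only on $M$ in case (i), and only on $K$ in case (ii).
\end{cor}

This extends the first estimate in \eqref{old} to domains without a curvature bound. It raises the exponent $\frac12$ in the second to $\frac23$, and the exponent $\frac23$ in the third to $1$, now already for the squared $L^2$ norm. By \eqref{liminf}, one may replace $\nu(\Omega)$ by $\liminf F_\e(m_\e;\Omega)$.

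Two slightly overlapping disks show that \eqref{main} needs some geometric assumption \cite{LM}. If several vortices are allowed, no assumption is needed. Let $r_\Omega$ denote the inradius.

\begin{thm}\label{t:general}
There is an absolute constant $C$ with the following property. For every state $m$ in any bounded open set $\Omega$, there are at most countably many pairwise disjoint disks $B_j=B_{R_j}(a_j)\subset\Omega$ and signs $\alpha_j$ such that
\begin{align*}
&\sum_j\int_{B_j}\frac{|m-\alpha_jie_{a_j}|^2}{|x-a_j|}\,dx+\frac{|\Omega\setminus\bigcup_jB_j|}{r_\Omega}\le C\,\nu(\Omega),\\
&\Per(\Omega)\le2\pi\sum_jR_j+C\,\nu(\Omega).
\end{align*}
\end{thm}

The next result dispenses with the limit $\e\to0$.

\begin{thm}\label{t:eps}
Let $K\ge1$, and let $\Omega$ be a bounded domain of perimeter $2\pi$. Assume that either
\begin{itemize}
\item[(A)] $\Omega$ is convex and $r_\Omega\ge1/K$, or
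\item[(B)] $\Omega$ is as in Theorem~\ref{t:main}(ii), and each boundary point is touched by an exterior disk of radius $1/K$.
\end{itemize}
Then for all $\e\in(0,1]$ and $m\in H^1(\Omega;\R^3)$ there are $a\in\Omega$ and $\alpha\in\{\pm1\}$ with
\begin{align*}
\mathcal A(\Omega,a)+\int_\Omega|m-(\alpha ie_a,0)|^2\,dx\le C(K)\,F_\e(m;\Omega).
\end{align*}
If $H=0$, the exterior disks in (B) are not needed.
\end{thm}

All these exponents are optimal. For convex domains, the left-hand side of \eqref{main} also gives the correct order of the least dissipation.

\begin{prop}\label{p:sharp}
(i) In every bounded convex domain, the state $i\nabla\dist(\cdot,\R^2\setminus\Omega)$ satisfies \eqref{kin} with $\nu(\Omega)\le C(\Per(\Omega)-2\pi r_\Omega)$. Hence the least dissipation of a state is comparable to $\Per(\Omega)-2\pi r_\Omega$, with absolute constants.

(ii) For small $\beta>0$ there are convex $C^{1,1}$ domains $\Omega_\beta$ of perimeter $2\pi$ and curvature at most $3$, states $m_\beta$, and maps $m_{\beta,\e}\to m_\beta$ in $L^2$ with $H=0$, such that
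\[
\nu(\Omega_\beta)+\limsup_{\e\to0}F_\e(m_{\beta,\e};\Omega_\beta)\le C\beta^3.
\]
For all $a$ and $\alpha$, each term of $\mathcal A(\Omega_\beta,a)$, as well as $\int|m_\beta-\alpha ie_a|^2$, is at least $\beta^3/C$.
\end{prop}

\begin{rem}
The inradius bound in (A) is necessary, since $F_\e(0;\Omega)=|\Omega|/2\e$. Under the boundary condition of \cite{Lor}, it follows from Lorent's theorem whenever the energy is small. In that setting Theorem~\ref{t:eps} therefore replaces $1/512$ by $1$ with an absolute constant, provided the perimeter is normalized instead of the diameter.

Our constants come from compactness and are not explicit. We do not know whether the exterior disks in (B) are needed when $H\ne0$, and we do not prove a version of Theorem~\ref{t:general} at fixed $\e$.
\end{rem}

\subsection{Strategy of proof}

The proof in \cite{LM} follows characteristics through a Lagrangian representation. We use instead a relative entropy, in the spirit of \cite{Daf}, which compares $\nabla u$ with a reference unit field $N$. Where the angle $w$ between the two fields is small, it is built from the calibration $\varphi m+m^\perp$, $m=e^{i\varphi}$, of Rivi\`ere and Serfaty \cite{RS}. If $N$ is radial, it bounds the integral of $w^2/|x-a|$ by the dissipation.

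That calibration is multivalued, and making it periodic creates errors on $\{|w|>1\}$. We bound the area of this set linearly by the dissipation, through a De Giorgi iteration. Such iterations were used for scalar conservation laws by Silvestre \cite{Sil}. Ours gains its extra power from a div-curl estimate of the kind used in \cite{GL,LM}. A different control of oscillations by the dissipation is given in \cite{LM2}.

In a general domain we take for $N$ the direction of $\nabla u$, averaged at the scale of the distance to the boundary. The same relative entropy then bounds the perimeter by the integral of $|u|$ against the vorticity of $N$. Up to an error of order $\nu(\Omega)$, only nearly perfect vortices contribute.

\subsection{Plan of the article}

Section~\ref{s:geom} contains two geometric lemmas, and Section~\ref{s:local} the local estimates. Section~\ref{s:comp} shows that small energy makes a convex or $C^{1,1}$ domain close to a disk. Section~\ref{s:general} treats arbitrary open sets. The main results are proved in Section~\ref{s:proofs}. Appendix~\ref{app} derives the entropy inequality at fixed $\e$.

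\subsection{Notations}

A dot denotes the scalar product and juxtaposition the complex product. We write $\lesssim$ and $O(\cdot)$ when the implicit constant is absolute, and $C,c$ for positive constants. For $z,z'\neq0$, the argument of $z/z'$ is $\angle(z,z')\in(-\pi,\pi]$. We set $d(x)=\dist(x,\R^2\setminus\Omega)$, so that every state satisfies $|u|\le d$.

\section{Geometric estimates}\label{s:geom}

We use the Gagliardo-Nirenberg inequality for $2\pi$-periodic functions,
\begin{align}\label{GN}
\|f\|_\infty^3\lesssim\|f\|_1\|f'\|_2^2+\|f\|_1^3.
\end{align}

\begin{lem}\label{l:deficit}
Let $m=i\nabla u$ be a state in a simply connected Lipschitz domain. Let $R=\|u\|_\infty=-\alpha u(a)$ with $\alpha=\pm1$, and $D=\Per(\Omega)-2\pi R$. Then
\begin{align*}
D=\frac12\int_{\partial\Omega}|n-e_a|^2+\frac12\int_\Omega\frac{|m-\alpha ie_a|^2}{|x-a|}.
\end{align*}
If $\Per(\Omega)=2\pi$, then $\mathcal A(\Omega,a)\lesssim D$.
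\end{lem}

\begin{proof}
Take $a=0$. The divergence theorem and integration along rays give
\begin{align*}
\frac12\int_{\partial\Omega}|n-e_0|^2=\Per(\Omega)-\int_\Omega\frac{dx}{|x|},\qquad
\frac12\int_\Omega\frac{|\nabla u-\alpha e_0|^2}{|x|}=\int_\Omega\frac{dx}{|x|}-2\pi R.
\end{align*}
Their sum is the identity. Since $B_R\subset\Omega$, the second quantity equals $\int_{\Omega\setminus B_R}dx/|x|$.

If $\Per(\Omega)=2\pi$, then $\diam\Omega\le\pi$. Hence $|\Omega\setminus B_R|\le\pi D$, and also $1-R=D/2\pi$. View $\psi=|x|-R\ge0$ as a function of arc length on $\partial\Omega$. Then $|\psi'|\le|n-e_0|$, and the divergence theorem for $(|x|-R)_+e_0$ gives
\begin{align*}
\int_{\partial\Omega}\psi=\int_{\partial\Omega}\psi\,n\cdot e_0+\frac12\int_{\partial\Omega}\psi|n-e_0|^2\le2|\Omega\setminus B_R|+\pi D.
\end{align*}
So \eqref{GN} yields $\max\psi\lesssim D^{2/3}$. Every ray from $0$ meets $\partial\Omega$, and the bound on $\mathcal A$ follows.
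\end{proof}

We call $\Omega$ an \emph{$\eta$-graph about $a$} if $\Omega=\{a+re^{i\theta}:0\le r<\rho(\theta)\}$ with $\|\rho-1\|_{W^{1,\infty}}\le\eta$.

\begin{lem}\label{l:graph}
Let $\Omega$ be a $\frac12$-graph about $a$ of perimeter $2\pi$. Assume it is convex, or has curvature bounded by $K$. Then $\mathcal A(\Omega,a)\le C(K)\int_0^{2\pi}|\rho-R|\,d\theta$ for every $R\in\R$.
\end{lem}

\begin{proof}
We may assume $R\in[\frac12,\frac32]$. Let $X=\int|\rho-R|$ and $\psi=1/\rho-1/R$. The curvature formula in polar coordinates gives $\psi''\ge-L$ in distributions, with $L=L(K)\ge1$.

At a differentiability point $\theta$, put $s_\theta=|\psi'(\theta)|/L$. There is an interval $I_\theta$ of length $s_\theta/2$, with endpoint $\theta$, on which $\psi'$ has constant sign and $|\psi'|\ge Ls_\theta/2$. Thus $\int_{I_\theta}|\psi|\gtrsim Ls_\theta^3$. By Vitali's lemma there are disjoint intervals $I_{\theta_l}$ such that each $I_\theta$ with $s_\theta>0$ meets one of them with $s_{\theta_l}\ge s_\theta/2$. Therefore
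\[
\int\rho'^2\lesssim\int\psi'^2\lesssim L^2\sum_ls_{\theta_l}^3\lesssim L\int|\psi|\lesssim LX .
\]
This bounds $\int|n-e_a|^2$. Moreover $2\pi=\int\sqrt{\rho^2+\rho'^2}=2\pi R+O(LX)$, so $\|\rho-1\|_1\lesssim LX$. We conclude with \eqref{GN}.
\end{proof}

\section{Lower bound on the dissipation}\label{s:local}

\subsection{A common setting}

A \emph{configuration} consists of a unit field $p=e^{i\theta}$, a function $q\ge0$, a measure $\mu$ and a number $\e\ge0$, obtained in one of two ways.
\begin{itemize}
\item From a state: $p=\nabla u$, $q=0$, $\mu=\nu$ and $\e=0$.
\item From $m\in H^1(\Omega;\R^3)$ and $\e>0$: with $P=-im'$, we set $p=P/|P|$ (any unit vector where $P=0$), $q=\dist(P,\mathbb S^1)+|H|$ and $\mu=(\e|\nabla m|^2+q^2/\e)\,dx$. Then $\mu(\Omega)\lesssim F_\e(m;\Omega)$.
\end{itemize}
In both cases, for Borel sets $A$ and smooth $\phi(x,s)$ with compact support in $\Omega\times\R/2\pi\mathbb Z$,
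\begin{align}
&\int_Aq^2\le\e\mu(A),\label{q}\\
&\Big|\int_\Omega\int_{\theta(x)}^{\theta(x)+\pi}e^{is}\cdot\nabla_x\phi\,ds\,dx\Big|\lesssim\int_\Omega\|\phi(x,\cdot)\|_{C^1}\,d\mu+\int_\Omega q\,\|\nabla_x\phi(x,\cdot)\|_\infty\,dx.\label{ent}
\end{align}
For states, \eqref{ent} follows from \eqref{kin}. The case $\e>0$ is proved in Appendix~\ref{app}. This section uses no boundary condition. Its statements are invariant under $p\mapsto-p$, and under dilations if $\mu$ and $\e$ are scaled as lengths.

Let $A$ be $B_r(a)$ or $\{r/8<|x-a|<3r/4\}$. For a small absolute constant $c$,
\begin{align}\label{core}
\e\le r,\quad\mu(A)\le cr,\quad\|p-e_a\|_{L^2(A)}\le cr\qquad\Longrightarrow\qquad\e\lesssim\mu(A).
\end{align}
Indeed, if $\e>0$, then $P$ is close to $e_a$ in $L^2(A)$ by \eqref{q}, and Poincar\'e's inequality gives $\int_A|\nabla P|^2\gtrsim1$.

A \emph{zero-energy field} in an open set $U$ is a unit field $p$ such that $m=ip$ solves \eqref{kin} in $U$ with $\sigma=0$. We rely on the following result; see also \cite[Theorem~2]{BI}.

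\begin{thm}[\cite{JOP}]\label{t:JOP}
A zero-energy field in $U$ is locally Lipschitz outside a locally finite set of singular points. If $a$ is a singular point, then $p=\pm e_a$ in every convex open subset of $U$ containing $a$.
\end{thm}

If $B_r\subset U$ contains no singular point, then $p$ is constant along each chord of $B_r$ through $x$ in the direction $p(x)$. These chords cannot cross, so $p$ is $C/r$-Lipschitz in $B_{r/2}$.

For a smooth $2\pi$-periodic function $f$, set $\Phi_f(e^{i\theta})=\int_\theta^{\theta+\pi}f(s)e^{is}\,ds$.

\begin{lem}\label{l:comp}
Consider configurations whose domains eventually contain each compact subset of an open set $U$. Suppose that $\e_k$ is bounded and $\mu_k\to0$ on compact subsets of $U$. Then a subsequence of $p_k$ converges in $L^2_{\rm loc}(U)$ to a zero-energy field.
\end{lem}

\begin{proof}
This is the argument of \cite{DKMO}. By \eqref{q} and \eqref{ent}, $\dv\Phi_f(p_k)\to0$ in $W^{-1,4/3}_{\rm loc}$. Since $\Phi_f$ is bounded, the convergence also holds in $H^{-1}_{\rm loc}$. Let $\varpi$ be the Young measure at a typical point, and $A_s=\{e^{i\theta}:s-\pi<\theta<s\}$. The div-curl lemma gives $\varpi(A_s\cap A_{s'})=\varpi(A_s)\varpi(A_{s'})$ for a.e. $(s,s')$. Letting $s'\to s$ shows that $\varpi(A_s)\in\{0,1\}$ for a.e. $s$, so $\varpi$ is a Dirac mass. We can now pass to the limit in \eqref{ent}.
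\end{proof}

\subsection{Large deviations}

\begin{lem}\label{l:DG}
There is an absolute constant $c_0>0$ such that, for every configuration in $B_{2r}$ and every $p_0\in\mathbb S^1$,
\begin{align*}
\big|B_{2r}\cap\{|\angle(p,p_0)|>\tfrac14\}\big|\le c_0r^2\quad\Longrightarrow\quad
\big|B_r\cap\{|\angle(p,p_0)|>\tfrac12\}\big|\le r\big(\mu(B_{2r})+\e\big).
\end{align*}
\end{lem}

\begin{proof}
Take $r=1$, $p_0=1$ and $\theta\in(-\pi,\pi]$. Set
\[
E=\mu(B_2)+\e,\quad r_k=1+2^{-k},\quad\beta_k=\tfrac12-2^{-k-2},\quad b_k=|B_{r_k}\cap\{|\theta|>\beta_k\}|.
\]
Let $I=(\pi+\beta_k,\pi+\beta_{k+1})$. Choose $f_1,f_2\ge0$ of integral one, with $C^1$ norms $\lesssim4^k$, supported in the first and last third of $I$ respectively. Both $\Phi_{f_1}(p)$ and $\Phi_{f_2}(p)$ vanish where $|\theta|\le\beta_k$. Their wedge product is
\[
\int_\theta^{\theta+\pi}\!\!\int_\theta^{\theta+\pi}f_1(s)f_2(s')\sin(s'-s)\,ds\,ds'.
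\]
It is nonnegative everywhere, and $\gtrsim2^{-k}$ where $\theta>\beta_{k+1}$.

Let $\zeta$ be a cutoff from $B_{r_{k+1}}$ to $B_{r_k}$, and $Z_j=\zeta\Phi_{f_j}(p)$. Then $\|Z_j\|_4\le b_k^{1/4}$. Let $v$ be smooth with $\|\nabla v\|_{L^4(\R^2)}\le1$. After subtracting a constant, $|v|\lesssim1$ on $B_2$. We apply \eqref{ent} to $\zeta vf_j$ and use $\|q\|_{L^2(B_2)}\le E$ to get
\[
\Big|\int Z_j\cdot\nabla v\Big|\le C^{k+1}(b_k+E).
\]
Let $\nabla v_j$ be the gradient part of $Z_j$ in the Hodge decomposition on $\R^2$. Duality and the Calder\'on-Zygmund estimate give $\|\nabla v_j\|_{4/3}\le C^{k+1}(b_k+E)$. The wedge product of two gradients in $L^2$, or of two divergence-free fields in $L^2$, has integral zero. Hence
\[
\int Z_1\wedge Z_2=\int\nabla v_1\wedge Z_2+\int Z_1\wedge\nabla v_2\le C^{k+1}b_k^{1/4}(b_k+E).
\]
The same argument with $I=(-\beta_{k+1},-\beta_k)$ treats the set where $\theta<-\beta_{k+1}$. Thus
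\[
b_{k+1}\le C^{k+1}b_k^{1/4}(b_k+E).
\]
The area to be estimated is at most $\inf_kb_k$. If $b_k\le E$ for some $k$, we are done. Otherwise $b_{k+1}\le2C^{k+1}b_k^{5/4}$ for all $k$, and $b_k\to0$ when $c_0$ is small.
\end{proof}

\subsection{A relative entropy}

Fix a smooth, odd, $\pi$-periodic function $\ell$ with $\ell(t)=t$ on $[0,1]$ and $\ell\ge0$ on $[0,\pi/2]$. Define the $2\pi$-periodic functions
\[
\Psi(w)=\int_0^w\ell(t)e^{it}\,dt,\qquad\Xi=i\Psi-\Psi'.
\]
Since $\ell(t)\cos t\ge0$ on $[0,\pi]$, we have
\begin{align}\label{psi}
|\Psi(w)|\lesssim w^2\lesssim\operatorname{Re}\Psi(w)\qquad\text{for }|w|\le\pi.
\end{align}
If $p=Ne^{iw}$ with $|w|\le1$, direct integration gives
\begin{align}\label{exact}
N\Psi(w)=(1-iw)p-N,\qquad N\Xi(w)=i(p-N).
\end{align}

\begin{lem}\label{l:rel}
Let $N=e^{i\vartheta}$ be a locally Lipschitz unit field in an open set $V\subset\Omega$, and $w=\angle(p,N)$. For every Lipschitz function $\varphi$ with compact support in $V$,
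\begin{align*}
\Big|\int\nabla\varphi\cdot N\Psi(w)+\varphi\,\nabla\vartheta\cdot N\Xi(w)\Big|\lesssim\int|\varphi|\,d\mu+\int q\big(|\nabla\varphi|+|\varphi\nabla\vartheta|\big).
\end{align*}
\end{lem}

\begin{proof}
By approximation we may take $N$ and $\varphi$ smooth. For $f(s)=-\frac12\ell(s-\vartheta)$, differentiation in $\theta$ shows that $\Phi_f(e^{i\theta})=e^{i\vartheta}(\Psi(\theta-\vartheta)+c_\ell)$ with a constant $c_\ell$. Apply \eqref{ent} to $\phi=-\frac12\varphi(x)\ell(s-\vartheta(x))$. The inner integral is the divergence of $\varphi N(\Psi(\theta-\vartheta)+c_\ell)$, computed with $\theta$ frozen. The term containing $c_\ell$ integrates to zero, and the rest is the stated integrand.
\end{proof}

When $N=e_a$ we have $\nabla\vartheta=ie_a/|x-a|$, so \eqref{exact} gives
\begin{align}\label{bulk}
\nabla\vartheta\cdot N\Xi(w)=\frac{\operatorname{Im}\Xi(w)}{|x-a|}\le\frac{-cw^2+C\mathbf 1_{|w|>1}}{|x-a|}.
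\end{align}

\subsection{Stability of an isolated vortex}

\begin{prop}\label{p:vortex}
There is an absolute constant $\delta_0>0$ with the following property. Suppose that a configuration in $B_r(b)$ satisfies $\e\le r$, $E:=\mu(B_r(b))\le\delta_0r$ and $\|p-e_b\|_{L^2(B_r(b))}\le\delta_0r$. Then there is $a\in B_{r/8}(b)$ such that
\begin{align}\label{vortex}
\e+\int_{B_{r/4}(a)}\Big(\frac{|p-e_a|^2}{|x-a|}+\frac q{|x-a|+E}\Big)dx\lesssim E.
\end{align}
Moreover $|a-b|\lesssim\|p-e_b\|_{L^2(B_r(b))}+\sqrt{rE}$.
\end{prop}

\begin{proof}
Take $r=1$ and $b=0$, and fix a small absolute constant $\eta$.

\emph{Step 1: choice of the center.} By Theorem~\ref{t:JOP} and the Lipschitz bound after it, there is $\kappa\in(0,\eta]$ such that every zero-energy field in $B_1$ with $\|p-e_0\|_{L^2}\le\kappa$ equals $e_{b'}$ for some $|b'|<\eta$. Lemma~\ref{l:comp} and scaling then provide $\delta\in(0,\eta]$ with the following property. If
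\begin{align}\label{good}
\e\le r_k,\qquad\|p-e_{b_k}\|_{L^2(B_{r_k}(b_k))}\le\kappa r_k,\qquad\mu(B_{r_k}(b_k))\le\delta r_k,
\end{align}
where $r_k=2^{-k}$, then the second condition holds at step $k+1$ for some $b_{k+1}$ with $|b_{k+1}-b_k|\le\eta r_k$. The first also holds at step $k+1$, since \eqref{core} gives $\e\lesssim\delta r_k$.

Let $\delta_0=\min(\kappa,\delta/8)$ and start from $b_0=0$. If the third condition first fails at step $n$, put $a=b_n$. The disks are nested, so $r_n\le E/\delta$. If it never fails, then $\e=0$. In that case put $a=\lim b_k$, take $n$ arbitrary below, and let $n\to\infty$ at the end. In both cases $|a-b_k|\le2\eta r_k$ for $k<n$.

\emph{Step 2: the error terms.} For $k<n$ let
\[
A_k=\{r_k/4\le|x-a|\le r_k/2\},\qquad A_k'=\{r_k/8<|x-a|<3r_k/4\}.
\]
By \eqref{good}, $\|p-e_a\|_{L^2(A_k')}\lesssim\eta r_k$. Thus \eqref{core} gives $\e\lesssim\mu(A'_k)$, and in particular $\e\lesssim E$.

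Cover $A_k$ by boundedly many disks of radius $r_k/100$ centered in $A_k$. On each doubled disk, $e_a$ stays within an angle $1/8$ of its value at the center. So Lemma~\ref{l:DG} applies if $\eta$ is small. With $w=\angle(p,e_a)$, this lemma and \eqref{q} give
\begin{align*}
\int_{A_k}\frac{\mathbf 1_{|w|>1}+q}{|x-a|}\lesssim\mu(A_k')+\e+\sqrt{\e\mu(A_k')}\lesssim\mu(A_k').
\end{align*}
The sets $A'_k$ have bounded overlap, so the sum over $k<n$ is $\lesssim E$.

\emph{Step 3: conclusion.} Apply Lemma~\ref{l:rel} with $N=e_a$ and a radial cutoff $\varphi$. We take it piecewise affine in $|x-a|$, equal to $1$ on $[r_n,\frac14]$ and to $0$ outside $[r_n/2,\frac12]$. Where $\varphi$ decreases, $\nabla\varphi\cdot N\Psi\le0$ by \eqref{psi}. Where it increases, this term contributes $O(r_n)$. So \eqref{bulk} and Step~2 yield
\[
\int_{r_n<|x-a|<1/4}\frac{w^2}{|x-a|}\lesssim r_n+E.
\]
On $B_{r_n}(a)$ the first term of the integral in \eqref{vortex} contributes $O(r_n)$. If $\e>0$, the second contributes $O(r_nE^{-1}\sqrt{\e E})=O(E)$. This proves \eqref{vortex}. The last assertion follows from $|a-b|\lesssim\|e_a-e_b\|_{L^2(B_{1/4}(a))}$.
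\end{proof}

The estimate propagates outward without any smallness assumption.

\begin{lem}\label{l:prop}
There is an absolute constant $c_1>0$ with the following property. Let $B_r(a)\subset\Omega$. Let $\zeta:\R^2\to[0,1]$ be Lipschitz, vanish outside $\Omega\cap B_{20r}(a)$, and satisfy $-\nabla\zeta\cdot e_a\ge(1-c_1)|\nabla\zeta|$ a.e. Then
\begin{align*}
\int_{\Omega\setminus B_r(a)}\Big(\frac\zeta r+|\nabla\zeta|\Big)|p-e_a|^2\lesssim\mu(\{\zeta>0\})+\frac1r\int_{B_r(a)}|p-e_a|^2+\int_\Omega q\Big(\frac1r+|\nabla\zeta|\Big).
\end{align*}
\end{lem}

\begin{proof}
Take $r=1$ and $a=0$. Replacing $\zeta$ by $(\zeta-\tau)_+$ and letting $\tau\to0$, we may assume it has compact support in $\Omega$. Use Lemma~\ref{l:rel} with $N=e_0$ and $\varphi=\zeta g(|x|)$. Here $g\ge0$ is Lipschitz, vanishes on $[0,\frac12]$, and equals $e^{-\Lambda t}$ for $t\ge1$. By \eqref{psi}, $\nabla\zeta\cdot N\Psi\le-c|\nabla\zeta|w^2$ if $c_1$ is small. Hence the integrand is at most $C(\Lambda)w^2$ in $B_1$. Outside $B_1$, by \eqref{psi} and \eqref{bulk}, it is at most
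\[
g\,w^2\big(-c|\nabla\zeta|-(c\Lambda-C)\zeta\big).
\]
It remains to choose $\Lambda$ as a large absolute constant.
\end{proof}

\section{Compactness argument}\label{s:comp}

The following lemma adapts \cite[Section~4]{LM} to positive $\e$.

\begin{lem}\label{l:init}
For all $K\ge1$ and $\eta>0$ there is $\delta>0$ with the following property. Assume either the hypotheses of Theorem~\ref{t:eps} and $F_\e(m;\Omega)\le\delta$, or those of Theorem~\ref{t:main}(ii) and $\nu(\Omega)\le\delta$. Then $\Omega$ is an $\eta$-graph about some point $b$, and $\e+\|p-\alpha e_b\|_{L^2(B_{1/2}(b))}\le\eta$ for some sign $\alpha$.
\end{lem}

\begin{proof}
Consider a sequence with $\delta_k\to0$. It suffices to prove the conclusion along a subsequence. After translation, $B_{1/K}\subset\Omega_k$; in the $C^{1,1}$ case this is the Pestov-Ionin theorem, see \cite{HT}. The arc-length parametrizations of $\partial\Omega_k$ converge uniformly to a curve $\Gamma$. In the $C^{1,1}$ case they converge in $C^1$.

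Write $i\nabla u_k=\mathbf 1_{\Omega_k}m_k'+H_k$, with $H_k=0$ for states. Since $q_k$ and $H_k$ tend to $0$ in $L^2$, we may add constants so that $u_k$ converges weakly in $H^1_{\rm loc}$ to a $1$-Lipschitz function $u$. This limit is constant on $\Gamma$:
\begin{itemize}
\item If $H_k=0$, then $u_k$ is constant on $\partial\Omega_k$. It converges uniformly, because $\nabla u_k$ is bounded in $L^4$.
\item In case (A), $\nabla u=0$ outside the limiting convex set.
\item In case (B), $\nabla u=0$ on the limiting exterior disks. Their union is connected and has $\Gamma$ in its closure.
\end{itemize}
Normalize $u=0$ on $\Gamma$, and let $U$ be the component of $\R^2\setminus\Gamma$ containing $0$. By Lemma~\ref{l:comp}, $p_k\to\nabla u$ in $L^2_{\rm loc}(U)$, and $\nabla u$ is a zero-energy field in $U$. The function $|u|$ attains its maximum $R>0$ over $\overline U$ at some $b\in U$. As $|\nabla u|=1$, the point $b$ is singular. By Theorem~\ref{t:JOP}, $|u|=R-|x-b|$ along each ray from $b$ until the ray leaves $U$. Therefore $U=B_R(b)$ and $\partial B_R(b)\subset\Gamma$.

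In the convex case it follows that $\partial\Omega_k$ is a polar graph converging in $W^{1,\infty}$ to $\partial B_R(b)$. We check this in the $C^{1,1}$ case. The curve $\partial\Omega_k$ has bounded curvature and avoids $B_{R-o(1)}(b)$. So wherever it comes $o(1)$-close to $\partial B_R(b)$, its tangent is within $o(1)$ of being orthogonal to $e_b$. Since $\partial B_R(b)\subset\Gamma$, each ray from $b$ first meets $\partial\Omega_k$ at distance $R+o(1)$, and does so transversally. These first intersections depend continuously on the ray. They form a Jordan curve contained in $\partial\Omega_k$, hence equal to it.

The perimeter constraint now gives $R=1$. Finally $\e_k\to0$, because $\e_k\int|\nabla P_k|^2\to0$ while the limit $\pm e_b$ of $P_k$ is not constant.
\end{proof}

\section{Perimeter estimate in arbitrary domains}\label{s:general}

Throughout this section $m=ip=i\nabla u$ is a state in a bounded open set $\Omega$. We fix small absolute constants $\kappa,\eta_1,\delta,\eta_2$, in this order.

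\subsection{Vortex disks}

A triple $(a,R,\alpha)$, with $R>0$ and $\alpha=\pm1$, is a \emph{vortex disk} if
\begin{align}
&u(a)=-\alpha R,\qquad d(a)\le2R,\qquad\big|u(x)-\alpha(|x-a|-R)\big|\le5\kappa R\ \text{ on }B_R(a),\label{V1}\\
&\int_{B_{R/10}(a)}\frac{|p-\alpha e_a|^2}{|x-a|}\le C_0\,\nu(B_{3R/4}(a))\le2C_0\delta R.\label{V2}
\end{align}
Here $C_0$ is the constant in \eqref{vortex}. Since $u$ is $1$-Lipschitz, $-\alpha u\ge R-|x-a|$. In particular $B_R(a)\subset\Omega$.

Define the bad set
\[
\mathcal B=\big\{x\in\Omega:\nu\big(B_{(1-\delta)d(x)}(x)\big)>\delta d(x)\big\}.
\]
If $y\in B_{(1-\delta)d(x)}(x)$, then $\delta d(x)\le d(y)\le2d(x)$. Fubini's theorem therefore gives
\begin{align}\label{bad}
\int_{\mathcal B}\frac{dx}d\le\frac1\delta\int_\Omega\frac{\nu(B_{(1-\delta)d(x)}(x))}{d(x)^2}\,dx\lesssim\nu(\Omega).
\end{align}

\begin{lem}\label{l:dich}
If $\eta_1$ is small in terms of $\kappa$, and $\delta$ is small in terms of both, then every $x\in\Omega\setminus\mathcal B$ is of one of two types:
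\begin{itemize}
\item[(I)] $\fint_{B_{2\eta_1d(x)}(x)}|p-p_0|^2\le\kappa^2$ for some $p_0\in\mathbb S^1$;
\item[(II)] $|x-a|\le2\kappa R$ for some vortex disk $(a,R,\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
Normalize $x=0$ and $d(x)=1$, and consider counterexamples with $\delta_k\to0$. By Lemma~\ref{l:comp}, a subsequence $p_k$ converges in $L^2(B_1)$ to a zero-energy field $\nabla u$, and $u_k\to u$ uniformly. The function $u$ vanishes at some $z\in\partial B_1$.

If $B_\kappa$ contains no singular point, then $\nabla u$ is $C/\kappa$-Lipschitz in $B_{\kappa/2}$. So (I) holds for large $k$, provided $\eta_1\le c\kappa^2$.

Otherwise $u=\alpha(|\cdot-b|-R)$ in $B_1$, with $|b|<\kappa$ and $R=|z-b|\in(1-\kappa,1+\kappa)$. Proposition~\ref{p:vortex}, applied to $\alpha p_k$ in $B_{1/2}(b)$, gives centers $a_k\to b$. Put $R_k=|u_k(a_k)|$, so that $R_k\to R$. For large $k$, \eqref{V1} follows from the uniform convergence and the Lipschitz bound on $u_k$. Also \eqref{V2} follows from \eqref{vortex}, since $B_{1/2}(b)\subset B_{3R_k/4}(a_k)\subset B_{1-\delta_k}$. Thus (II) holds.
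\end{proof}

Two vortex disks $(a,R,\alpha)$ and $(a',R',\alpha')$ with $R'\le R$ are either \emph{separated},
\begin{align}\label{sep}
|a-a'|\ge R+R'-5\kappa R',
\end{align}
or \emph{close}, meaning that $|a-a'|\le5\kappa R'$ and $R\le(1+5\kappa)R'$. Indeed, if $\alpha\ne\alpha'$ the disks are disjoint, because $u$ has opposite signs on them. Suppose $\alpha=\alpha'$. If $|a-a'|\ge R'$, evaluate \eqref{V1} for the smaller disk at the point of $[a',a]$ at distance $R'$ from $a'$. Comparing with $-\alpha u\ge R-|\cdot-a|$ gives \eqref{sep}. If $|a-a'|<R'$, evaluating at $a$ gives $R+|a-a'|\le(1+5\kappa)R'$.

Fix a maximal family $(a_j,R_j,\alpha_j)$ of pairwise separated vortex disks. Write $B_j=B_{R_j}(a_j)$, and $tB_j$ for the concentric disk of radius $tR_j$. The disks $\frac34B_j$ are disjoint. So the family is countable, and it is locally finite in $\Omega$ because $d(a_j)\le2R_j$. By maximality, every point of type (II) lies in some $\frac1{40}B_j$.

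\subsection{The area of boundary layers}

\begin{prop}\label{p:layer}
For every $t>0$,
\begin{align*}
|\{x\in\Omega:d(x)<t\}|\le\pi\sum_j\big(R_j^2-(R_j-t)_+^2\big)+Ct\,\nu(\Omega),
\end{align*}
with an absolute constant $C$.
\end{prop}

\begin{proof}
\emph{Step 1: a reference field.} Let $\bar p(x)$ be the average of $p$ over $B_{\eta_1d(x)}(x)$. It satisfies $|\nabla\bar p|\lesssim1/d$. Let $\chi_j$ be a cutoff from $\frac1{40}B_j$ to $\frac1{20}B_j$, and set
\[
Q=\bar p+\sum_j\chi_j(\alpha_je_{a_j}-\bar p),\qquad W=\frac1d+\sum_j\frac{\mathbf 1_{\frac1{20}B_j}}{|x-a_j|}.
\]
Then $|\nabla Q|\lesssim W$ away from the centers. By \eqref{V2}, on $\frac1{20}B_j$ we have
\[
|Q-\alpha_je_{a_j}|\le C\big(\eta_1+\sqrt\delta/\eta_1\big)\le\tfrac1{10}.
\]
Where $Q\ne0$, write $N=Q/|Q|=e^{i\vartheta}$ and $w=\angle(p,N)$. Let $\mathcal D$ be the subset of $\Omega$ where $|Q|\le\frac12$ or $|w|>1$. We claim that
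\begin{align}\label{dev}
\int_{\mathcal D}W\lesssim\nu(\Omega).
\end{align}
On $\mathcal D\cap\frac1{20}B_j$ we have $|p-\alpha_je_{a_j}|\gtrsim1$, so \eqref{V2} handles these parts. Outside these disks, $Q=\bar p$ and $W=1/d$. By \eqref{bad} it remains to consider the points of type (I).

Cover them by disks $B_{r_l/2}(x_l)$, with $x_l$ of type (I) and $r_l=\eta_1d(x_l)$, such that the disks $B_{2r_l}(x_l)$ have bounded overlap. This is possible by Vitali's lemma, as $d$ is Lipschitz. On $B_{r_l/2}(x_l)$ we have $|\bar p-p_0|\le C\kappa$. Hence $|\bar p|>\frac12$ there, and $|\angle(p,\bar p)|>1$ implies $|\angle(p,p_0)|>\frac12$. By Lemma~\ref{l:DG}, this disk contributes at most $C\nu(B_{2r_l}(x_l))$ to \eqref{dev}. Summing proves the claim.

We have also shown that $\{|Q|\le\frac12\}\subset\mathcal B\setminus\bigcup_j\frac1{20}B_j$. Take a smooth $A:[0,\infty)\to[0,1]$ with $A=0$ on $[0,\frac13]$ and $A=1$ on $[\frac12,\infty)$. The field $J=A(|Q|)\nabla\vartheta$ satisfies $|J|\lesssim W$. Away from the centers its curl is $h=A'(|Q|)\nabla|Q|\wedge\nabla\vartheta$. Therefore
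\begin{align}\label{curl}
\curl J=2\pi\sum_j\delta_{a_j}+h,\qquad|h|\lesssim\mathbf 1_{\mathcal B}/d^2.
\end{align}

\emph{Step 2: the entropy identity.} Let $\varphi$ be Lipschitz with compact support in $\Omega$, and $|\varphi|\le1$. Apply Lemma~\ref{l:rel} to $\varphi A(|Q|)$. Cutting out a disk of radius $\tau$ around each of the finitely many centers in the support costs $O(\tau)$ per center, so they can be ignored. Then add the identity $\int\dv(\varphi A(|Q|)N)=0$.

Outside $\mathcal D$, by \eqref{exact}, the resulting integrand is $\nabla\varphi\cdot(1-iw)p+\varphi J\cdot ip$. On $\mathcal D$ it is $O(|\nabla\varphi|+W)$. With \eqref{dev} this gives
\begin{align}\label{ident}
\int_{\Omega\setminus\mathcal D}\nabla\varphi\cdot(1-iw)p+\int_\Omega\varphi\,J\cdot ip=O\Big(\nu(\Omega)+\int_{\mathcal D}|\nabla\varphi|\Big).
\end{align}

\emph{Step 3: the test functions.} Set $L=\max(t,\eta_2d)$ and $T=\{x\in\Omega:|u|<L\}$. Define
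\begin{align*}
\varphi=\frac u{\max(|u|,L)},\qquad
G=\begin{cases}\frac12\big(u^2/L+L-t\big)&\text{in }T,\\ |u|-t/2&\text{in }\Omega\setminus T.\end{cases}
\end{align*}
Both functions are Lipschitz. They satisfy $|\nabla\varphi|\lesssim1/d$, $0\le G\le d$, and
\[
\nabla G=\varphi p+\tfrac12\mathbf 1_T(1-u^2/L^2)\nabla L.
\]
Where $d<t$ we have $|\varphi|+|\nabla G|\lesssim d/t$ and $G\le d^2/t$. Moreover $\int_\Omega dW<\infty$, since $\sum R_j^2<\infty$. So we may use $\varphi$ in \eqref{ident} and test \eqref{curl} with $G$: multiply by $\min(1,(d/\tau-1)_+)$ and let $\tau\to0$. By \eqref{bad},
\begin{align}\label{vort}
-\int_\Omega J\cdot i\nabla G=2\pi\sum_jG(a_j)+O(\nu(\Omega)).
\end{align}
Since $|u(a_j)|=R_j\ge d(a_j)/2$, we find $2\pi G(a_j)=\pi(R_j^2-(R_j-t)_+^2)/t$.

Split $T$ into $T_1=T\cap\{\eta_2d\le t\}$ and $T_2=T\setminus T_1$. We have $\nabla\varphi=0$ a.e. outside $T$, and $\nabla L=0$ a.e. on $T_1$. Thus
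\begin{align*}
\nabla\varphi\cdot(1-iw)p=\frac1t\ \text{ on }T_1\setminus\mathcal D,\qquad
\nabla\varphi\cdot(1-iw)p\ge\frac{1-2\eta_2}L\ \text{ on }T_2\setminus\mathcal D.
\end{align*}
The set $T_2$ avoids the disks $\frac1{20}B_j$, on which $|u|\ge d/3$. So on $T_2$ we have $|J|\le C_1/d$ with $C_1$ independent of $\eta_2$. It follows that
\[
|J|\,|\nabla G-\varphi p|\le C_1\eta_2^2\,\mathbf 1_{T_2}/L .
\]
Choose $\eta_2<\frac13$ with $2\eta_2+C_1\eta_2^2\le1$. On $T_2\setminus\mathcal D$ this error is absorbed by the positive term above. On $T_2\cap\mathcal D$ it is controlled by \eqref{dev}, and so is $\int_{\mathcal D}|\nabla\varphi|$. Hence \eqref{ident} and \eqref{vort} give
\[
\frac{|T_1\setminus\mathcal D|}t\le2\pi\sum_jG(a_j)+C\nu(\Omega).
\]
Finally, $|T_1\cap\mathcal D|/t\le\int_{\mathcal D}(\eta_2d)^{-1}\lesssim\nu(\Omega)$, and $\Omega\cap\{d<t\}\subset T_1$.
\end{proof}

Since $|\nabla d|=1$ a.e. in $\Omega$, the function $\min(d/t,1)$ has total variation $|\Omega\cap\{d<t\}|/t$. It tends to $\mathbf 1_\Omega$ as $t\to0$. Letting $t\to0$ in Proposition~\ref{p:layer}, and also taking $t=r_\Omega$, we obtain
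\begin{align}\label{per}
\Per(\Omega)\le2\pi\sum_jR_j+C\nu(\Omega),\qquad|\Omega|\le\pi\sum_jR_j^2+Cr_\Omega\,\nu(\Omega).
\end{align}

\subsection{Overlaps}

For $j\ne l$, let $o_{jl}=(R_j+R_l-|a_j-a_l|)_+$.

\begin{lem}\label{l:overlap}
We have
\[
\sum_j\int_{B_j}\frac{|p-\alpha_je_{a_j}|^2}{|x-a_j|}+\sum_{j\ne l}o_{jl}\lesssim\nu(\Omega).
\]
\end{lem}

\begin{proof}
Let $x\in B_j\cap B_l$, $s=|x-a_j|$ and $s'=|x-a_l|$. Then $\alpha_j=\alpha_l$, $s\ge R_j-o_{jl}$ and $s'\ge R_l-o_{jl}$. The law of cosines and \eqref{sep} give
\[
1+e_{a_j}\cdot e_{a_l}=\frac{(s+s')^2-|a_j-a_l|^2}{2ss'}\le o_{jl}\Big(\frac1s+\frac1{s'}\Big)\le C\kappa.
\]
So $e_{a_j}$ and $e_{a_l}$ are nearly opposite at $x$. In particular no point lies in three disks.

Put $h_j=(R_j-|x-a_j|)_+$ and, for $\tau>0$,
\[
\zeta_j=\frac{h_j}{h_j+\sup_{l\ne j}h_l+\tau}.
\]
In $B_j\cap B_l$,
\[
-\nabla\zeta_j=\frac{(h_l+\tau)e_{a_j}-h_je_{a_l}}{(h_j+h_l+\tau)^2},\qquad h_j+h_l\le o_{jl}.
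\]
In the rest of $B_j$, the vector $-\nabla\zeta_j$ is a nonnegative multiple of $e_{a_j}$, and $\zeta_j\to1$ as $\tau\to0$. For small $\kappa$, Lemma~\ref{l:prop} therefore applies to $\alpha_jp$, with $r=R_j/10$. Using \eqref{V2} and Fatou's lemma, we get
\begin{align*}
\int_{B_j}\frac{|p-\alpha_je_{a_j}|^2}{|x-a_j|}+\sum_{l:\,o_{jl}>0}\frac1{o_{jl}}\int_{B_j\cap B_l}|p-\alpha_je_{a_j}|^2\lesssim\nu(B_j).
\end{align*}
Now sum over $j$, using $\sum\nu(B_j)\le2\nu(\Omega)$. Each lens $B_j\cap B_l$ contains a disk of diameter $o_{jl}$, and on it $|p-\alpha_je_{a_j}|^2+|p-\alpha_le_{a_l}|^2\ge1$. The lemma follows.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:general}}

Replace $R_j$ by $R_j'=R_j-\sup_{l\ne j}o_{jl}$. The new disks are pairwise disjoint. By Lemma~\ref{l:overlap}, $\sum(R_j-R_j')\lesssim\nu(\Omega)$, and hence $\sum(R_j^2-R_j'^2)\lesssim r_\Omega\nu(\Omega)$. The theorem follows from Lemma~\ref{l:overlap} and \eqref{per}.\qed

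\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}}

Let $\Omega\in\mathcal C_M$, and keep the family of Section~\ref{s:general}. For $\lambda\in(0,\frac14)$ set
\[
V_j=\{x\in B_{R_j/\lambda}(a_j):d(x)>\lambda R_j\}.
\]
If $x\in V_j$, then $R_j$ is comparable to $d(x)$ and $|x-a_j|\le C(\lambda)d(x)$. As the disks $\frac34B_j$ are disjoint, the sets $V_j$ have overlap at most $C(\lambda)$. So the indices with $\nu(V_j)>\lambda R_j$ satisfy $\sum R_j\le C(\lambda)\nu(\Omega)$.

\medskip\noindent\textbf{Claim.} For some $\lambda=\lambda(M)$, the bound $\nu(V_j)\le\lambda R_j$ implies $\Omega\subset\frac32B_j$.

\medskip
By \eqref{sep}, at most one index satisfies $\Omega\subset\frac32B_j$. Its radius is $R_j=|u(a_j)|\le\|u\|_\infty$. So the claim and \eqref{per} prove (i).

To prove the claim, take counterexamples with $\lambda_k\to0$. Normalize the vortex disk to be $B_1$, with $u_k(0)=1$. Along a subsequence, $u_k\to u$ locally uniformly, and $\partial\Omega_k$ converges locally in the Hausdorff sense to a closed set $\Gamma$. We have $u=0$ on $\Gamma$, and $\Gamma\neq\emptyset$ by \eqref{V1}. Let $U$ be the component of $\R^2\setminus\Gamma$ containing $B_1$. By Lemma~\ref{l:comp}, $\nabla u$ is a zero-energy field in $U$. By \eqref{V2} it equals $-e_0$ near $0$. Theorem~\ref{t:JOP} shows that $u=1-|x|$ along each ray from $0$ until the ray meets $\Gamma$. Thus each ray either meets $\Gamma$ first on $\partial B_1$, or misses $\Gamma$ altogether.

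Suppose some ray misses $\Gamma$. Since $\Gamma\cap\partial B_1$ is closed and nonempty, it contains a limit $z$ of unit vectors $z_l$ whose rays miss $\Gamma$. We have $u(2z_l)=-1$, so $B_1(2z_l)\subset U$. Hence $U$ contains the two tangent disks $B_1$ and $B_1(2z)$. But by (a), for every small $r$ the set $B_r(z)\setminus U$ contains a disk of radius $r/M$. This is impossible, because the gap between the two disks has width $O(r^2)$ there.

Therefore $\partial B_1\subset\Gamma$. Since $\Omega_k\not\subset B_{3/2}$, (b) gives points of $\partial B_1$ at distance at least $1/M$ from $\partial\Omega_k$. This contradiction proves the claim.

For (ii), let $\delta=\delta(K)$ be given by Lemma~\ref{l:init} with $\eta=\frac12$. If $\nu(\Omega)>\delta$, then \eqref{main} holds with $C=2\pi/\delta$. Otherwise $\Omega$ is a $\frac12$-graph. It is then a uniformly bi-Lipschitz image of a disk, so it lies in $\mathcal C_M$ for an absolute $M$, and (i) applies.

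Corollary~\ref{c:main} follows from \eqref{main} and Lemma~\ref{l:deficit}.\qed

\subsection{Proof of Theorem~\ref{t:eps}}

Write $F=F_\e(m;\Omega)$. The left-hand side is $O(1+F)$ for any $a\in\Omega$, so we may assume $F\le\delta(K)$. Apply Lemma~\ref{l:init} with a small absolute $\eta$. After changing the sign of $m$, we may assume $\alpha=1$.

Proposition~\ref{p:vortex} in $B_{1/2}(b)$ gives a center $a$, which we take as the origin. The domain is a $C\eta$-graph about $0$, with radial function $\rho$. With $E=\mu(B_{1/2}(b))$ we have $\e\lesssim E\lesssim F$. Hence
\[
\|q\|_{L^2(\Omega)}+\|H\|_{L^2(\R^2)}+\int_\Omega m_3^2\lesssim\sqrt{\e F}\lesssim F.
\]
Apply Lemma~\ref{l:prop} with $r=\frac18$ and $\zeta(se^{i\theta})=(1-s/\rho(\theta))_+$. Here $|\nabla\zeta|$ is comparable to $1$ in $\Omega$. Together with \eqref{vortex}, this gives
\begin{align}\label{full}
\int_\Omega\Big(\frac{|p-e_0|^2}{|x|}+\frac q{|x|+E}\Big)dx\lesssim F.
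\end{align}
In particular $\int_\Omega|m-(ie_0,0)|^2\lesssim F$.

To estimate the shape of $\Omega$ we integrate along rays, as in \cite{Lor}. Let $i\nabla u=\mathbf 1_\Omega m'+H$ in $\R^2$. Then $\partial_ru=1-\frac12|p-e_0|^2+O(q)$ in $\Omega$, and $|\nabla u|=|H|$ outside $\Omega$. So \eqref{full} gives
\[
\int_0^{2\pi}\big|u(2e^{i\theta})-u(Ee^{i\theta})-\rho(\theta)+E\big|\,d\theta\lesssim F.
\]
By the trace and Poincar\'e inequalities in $W^{1,1}$, there are constants $u_1,u_2$ such that
\begin{align*}
&\int_0^{2\pi}|u(2e^{i\theta})-u_1|\,d\theta\lesssim\int_{B_3\setminus B_2}|H|\lesssim F,\\
&\int_0^{2\pi}|u(Ee^{i\theta})-u_2|\,d\theta\lesssim\frac1E\int_{B_E}(1+q)\lesssim E+\|q\|_{L^2}\lesssim F.
\end{align*}
Thus $\int|\rho-R|\lesssim F$ for $R=u_1-u_2+E$. Lemma~\ref{l:graph} completes the proof.\qed

\subsection{Proof of Proposition~\ref{p:sharp}}

(i) Suppose first that $\Omega$ is a polygon. Then $m=i\nabla d$ is piecewise constant. On its jump set $S$, let $2\beta\in(0,\pi]$ be the angle between the two traces. The left-hand side of \eqref{kin} is carried by $S$. As a function of $s$, its density is $O(\beta)$, and is supported in two intervals of length $2\beta$, on each of which it has mean zero. So we can choose $\sigma$ with $\nu(\Omega)\lesssim\int_S\beta^3\,d\mathcal H^1$.

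The polygon $\{d>t\}$ has exterior angles $2\beta$, whose sum is $2\pi$. Its vertices move along $S$ with speed $1/\cos\beta$, and its perimeter decreases at the rate $\sum2\tan\beta$. Integrating over $t\in(0,r_\Omega)$ gives
\[
\Per(\Omega)-2\pi r_\Omega=\int_S2(\sin\beta-\beta\cos\beta)\,d\mathcal H^1\gtrsim\int_S\beta^3\,d\mathcal H^1.
\]
Here the set $\{d=r_\Omega\}$, if it is a segment, is included with $\beta=\pi/2$.

A general convex domain is a limit of circumscribed polygons. Their distance functions are concave on $\Omega$, so the gradients converge a.e., and we take a weak limit of the measures $\sigma$. The matching lower bound follows from \eqref{main}, since $\|u\|_\infty\le r_\Omega$.

(ii) Take the convex hull of $B_1(0)$ and $B_{1/2}(z)$, with $z=1/(2\cos\beta)$, and let $m_\beta=i\nabla d$. The perimeter is $2\pi+\tan\beta-\beta$ and the inradius is $1$. So $\nu\lesssim\beta^3$ by (i).

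The field $m_\beta$ jumps only on $[0,z]$, by $2\sin\beta$, and $|\nabla m_\beta|\lesssim1/\dist(\cdot,\{0,z\})$ elsewhere. Mollify $d$ at the scale $h=\e/\beta$ in $\{d>\frac14\}$, and interpolate with $d$ in $\{\frac18<d<\frac14\}$. The wall contributes $O(\e\beta^2/h+h\beta^4/\e)=O(\beta^3)$ to $F_\e$. The rest tends to $0$ with $\e$. A dilation by $1+O(\beta^3)$ normalizes the perimeter.

If $|a|\ge\frac12$, all four quantities are $\gtrsim1$. Suppose $|a|<\frac12$. The boundary contains a segment of length comparable to $\beta$, and $m_\beta$ is constant on the rectangle of depth $\frac14$ based on it. Along the segment and its parallels in the rectangle, $e_a$ turns at a rate $\gtrsim1$. Both $L^2$ integrals are therefore $\gtrsim\beta^3$. Also, a fixed proportion of the segment is at distance $\gtrsim\beta^2$ from $\partial B_1(a)$. This gives $|\Omega_\beta\triangle B_1(a)|\gtrsim\beta^3$ and a Hausdorff distance $\gtrsim\beta^2$.\qed

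\appendix
\section{Entropy productions at fixed $\e$}\label{app}

We prove \eqref{ent} for $\e>0$ by the entropy computation of \cite{DKMO} and \cite[Appendix~A]{LM}, now with entropies depending on $x$. Given $f$, put $\lambda(\theta)=f(\theta)+f(\theta+\pi)$, so that $\partial_\theta\Phi_f(e^{i\theta})=-\lambda(\theta)e^{i\theta}$. Fix $\chi\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. For $z=\varrho e^{i\theta}$ define
\[
\widehat\Phi_f(z)=\chi(\varrho)\big[\Phi_f(e^{i\theta})+(\varrho-1)\lambda(\theta)ie^{i\theta}\big],\qquad\Lambda_f(z)=\chi(\varrho)\lambda(\theta).
\]
On $\mathbb S^1$, the differential of $\widehat\Phi_f$ is multiplication by $i\Lambda_f$. Consequently
\begin{align*}
&|D\widehat\Phi_f(z)-i\Lambda_f(z)|\lesssim\|f\|_{C^1}\dist(z,\mathbb S^1),\\
&|\widehat\Phi_f(z)-\Phi_f(e^{i\theta})|\lesssim\|f\|_\infty\dist(z,\mathbb S^1).
\end{align*}
The field $x\mapsto\widehat\Phi_{\phi(x,\cdot)}(P(x))$ is in $H^1$ and has compact support, so its divergence has integral zero. This divergence is the sum of two terms.

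Differentiating $\phi$ gives the inner integral in \eqref{ent}, up to $O(q\|\nabla_x\phi(x,\cdot)\|_\infty)$. Differentiating $P$ gives $\Lambda\dv m'$, up to $O(\|\phi(x,\cdot)\|_{C^1}\,q|\nabla P|)$, where $\Lambda(x)=\Lambda_{\phi(x,\cdot)}(P(x))$. Since $\dv(m'+H)=0$ in $\Omega$,
\[
\Big|\int\Lambda\dv m'\Big|=\Big|\int H\cdot\nabla\Lambda\Big|\lesssim\int q\big(\|\phi(x,\cdot)\|_{C^1}|\nabla P|+\|\nabla_x\phi(x,\cdot)\|_\infty\big).
\]
As $q|\nabla P|\,dx\le d\mu$, this proves \eqref{ent}.

\end{document}
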